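\documentclass[preprint,aps,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Symmetry selects the Schr\"odinger and polymer quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polymer quantum mechanics supports finite rotations but not their generators, and Date and Kajuri showed that this leads to infinitely degenerate energy levels. We determine all irreducible representations of the Weyl relations which support finite rotations. No continuity, measurability, separability or invariant vector is assumed. For one particle, they are the Schr\"odinger representation and a circle of polymer representations. In every other irreducible representation, almost every rotation is broken. More generally, for any connected Lie group acting linearly and completely reducibly on a finite dimensional phase space, the covariant irreducible representations are classified by invariant isotropic subspaces, up to an arbitrary factor for the variables left fixed. We deduce the degeneracies and a criterion for the existence of generators. For the scalar field, we characterize the polymer representation using only Euclidean motions.
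\end{abstract}

\maketitle

\section{Introduction}

The kinematics of loop quantum gravity is singled out by diffeomorphism invariance \cite{LOST}. Its finite dimensional analogue, polymer quantization \cite{Shadow}, represents the Weyl relations discontinuously and so lies outside the Stone--von Neumann theorem. Once continuity is given up, there are many other possibilities. Plane wave and lattice periodic states were studied in \cite{BMPS}, and modular polymer representations in \cite{YG}. Cavallaro, Morchio and Strocchi \cite{CMS} obtained a classification under a strong measurability hypothesis. Finitely many measurements of finite accuracy cannot separate the polymer from the Schr\"odinger representation \cite{AMF}, so some further principle is needed to choose a representation.

Symmetry is an obvious candidate. Chiou \cite{Chiou} found that finite rotations act on the polymer Hilbert space while their generators do not exist. Date and Kajuri \cite{DK} deduced infinite degeneracy for rotationally invariant Hamiltonians. They proposed passing to a new Hilbert space built from Cyl$^*$, the dual of the space of cylindrical functions, and recovered the Schr\"odinger representation by requiring position and momentum operators there. In loop quantum cosmology, residual dilations select the polymer representation if one asks for an invariant cyclic vector and for momentum operators \cite{AC,EHT}. As noted in \cite{AC}, a symmetry can also be implemented without any such vector.

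These results concern either one given representation or those generated by an invariant state. What happens if we ask only that each finite transformation be implemented by some unitary operator? Could a less familiar discontinuous representation retain rotations and avoid the degeneracy? Which theories can be reached by repeatedly changing the Hilbert space?

For irreducible representations there is a complete answer. {\em The only ones which support rotations are the Schr\"odinger representation, the polymer representations and their tensor products.} The same holds for a large class of linear symmetry groups. It even suffices that the implemented transformations do not form a set of measure zero. Thus the conflict found in \cite{DK} affects every irreducible alternative to Schr\"odinger quantization.

In section \ref{Class} we state and prove the classification. In section \ref{Gen} we obtain its consequences for degeneracies and generators, and examine its hypotheses. Section \ref{Field} applies the method to the scalar field. Section \ref{Disc} contains a summary and the remaining questions.

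Throughout, a quantization means an irreducible representation of the exponentiated commutation relations. The symmetries are physical transformations, not gauge transformations. We assume nothing about how the Weyl operators or the symmetry operators depend on their labels. We set $\hbar=1$.

\section{Symmetries in an Arbitrary Quantization}\label{Class}

Let $(V,\sigma)$ be a real symplectic vector space. A {\em Weyl system} assigns to each $v\in V$ a unitary operator on a Hilbert space $\cH$, with
\begin{equation}\label{weyl}
W(u)W(v)=e^{i\sigma(u,v)/2}W(u+v),\qquad\mbox{so that}\qquad
W(u)W(v)W(u)^*=e^{i\sigma(u,v)}W(v).
\end{equation}
For a unit vector $\xi$ put $F_\xi(v)=\langle\xi,W(v)\xi\rangle$. This function determines the cyclic subrepresentation generated by $\xi$, up to unitary equivalence.

Let a connected Lie group $G$ act on $V$ by linear symplectic maps. We call $g\in G$ {\em implemented} if there is a unitary $U_g$ such that
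\begin{equation}
U_gW(v)U_g^*=W(gv)\qquad\mbox{for all } v\in V .
\end{equation}
The implemented elements form a subgroup $G_W$. A subset of $G$ is {\em null} if it is contained in a Borel set of Haar measure zero. We fix a probability measure $m$ on $G$ with the same null sets.

\subsection{The list of representations}

Suppose that $V$ is finite dimensional and that the action is continuous and completely reducible. Complete reducibility is automatic if $G$ is compact or semisimple. Then $V=V_0\oplus V_1$, where $V_0$ consists of the fixed vectors and $V_1$ is spanned by the vectors $gv-v$. The two summands are symplectic and $\sigma$-orthogonal. For every invariant subspace $X\subset V_1$,
\begin{equation}\label{nofix}
X=\mathrm{span}\{gx-x: g\in G,\ x\in X\},\qquad V_1/X\ \mbox{has no nonzero fixed vector}.
\end{equation}
For rotations of particles in three dimensions, $V_0=0$.

Let $L\subset V_1$ be an isotropic subspace, meaning that $\sigma$ vanishes on it. Write $V_1=E\oplus L\oplus L'$, with $L'$ isotropic and dual to $L$, and with $E$ symplectic and orthogonal to both. The polymer representation of $L\oplus L'$ acts on $\ell^2(L')$ by
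\begin{equation}
W(l')|k\rangle=|k+l'\rangle,\qquad W(l)|k\rangle=e^{i\sigma(l,k)}|k\rangle\qquad(l\in L,\ \ k,l'\in L').
\end{equation}
It is irreducible, because $W(L)$ distinguishes the basis vectors and $W(L')$ permutes them transitively. Let $W_L$ be its tensor product with the Schr\"odinger representation of $E$. This is an irreducible Weyl system on $V_1$. The map $t\mapsto W_L(tv)$ is strongly continuous exactly when $v$ lies in
\[
S_L:=E\oplus L=L^\perp\cap V_1 .
\]
Hence different subspaces $L$ give inequivalent systems. The choice $L=0$ gives the Schr\"odinger representation.

We will recognize $W_L$ by a standard argument, of the kind used in \cite{BMPS,AC}:

\medskip\noindent(R)\quad{\em A Weyl system on $V_1$ which is strongly continuous on $S_L$, and has a nonzero vector fixed by $W(L)$, contains a copy of $W_L$.}\medskip

\noindent Indeed, the vectors fixed by $W(L)$ form a subspace invariant under $W(E)$. By the Stone--von Neumann theorem, it contains a unit vector $\Omega$ whose function on $E$ is that of a chosen Schr\"odinger vector $\psi$. We have $F_\Omega(e+l)=F_\Omega(e)$. By (\ref{weyl}), $F_\Omega(v)=e^{i\sigma(l,v)}F_\Omega(v)$ for all $l\in L$, so $F_\Omega$ vanishes outside $S_L$. It is therefore the function of $\psi\otimes|0\rangle$ in $W_L$. In particular, the class of $W_L$ does not depend on $E$ or $L'$.

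\head{Theorem 1.} {\em Let $V$ and $G$ be as in this subsection, and let $W$ be an irreducible Weyl system on $V$. The following are equivalent.
\begin{itemize}
\item[(a)] $G_W$ is not null.
\item[(b)] $G_W=G$.
\item[(c)] $W$ is equivalent to $W'\otimes W_L$, where $W'$ is an irreducible Weyl system on $V_0$ and $L$ is a $G$-invariant isotropic subspace of $V_1$.
\end{itemize}
The subspace $L$ is determined by $W$.}\medskip

Uniqueness of $L$ follows from the description of $S_L$. If $gL=L$, then $W_L\circ g$ is irreducible and satisfies (R), so (c) implies (b). Clearly (b) implies (a). The rest of this section proves that (a) implies (c).

\subsection{Three consequences of irreducibility}

In this subsection $V$ may be infinite dimensional, and $W$ is irreducible.

Write $[U]$ for the class of a unitary $U$ modulo phases. With the quotient of the strong topology, these classes form a topological group on which the functions $|\langle\eta,U\xi\rangle|$ are continuous. By (\ref{weyl}), $v\mapsto[W(v)]$ is a homomorphism.

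A {\em family} is a map $t\mapsto v(t)$ from a second countable manifold to $V$ such that $\sigma(gv(t),u)$ is jointly continuous in $(g,t)$ for each $u\in V$. Continuity on a subset always means continuity of the restriction. The first lemma shows that irreducibility already supplies the measurability we need.

\head{Lemma 1.} {\em Let $v(t)$ be a family and put $F(t)=\langle\eta,W(v(t))\xi\rangle$, for any $\eta,\xi\in\cH$.
\begin{itemize}
\item[(i)] $|F|$ is upper semicontinuous. Hence $\{F\ne0\}$ is a countable union of compact sets.
\item[(ii)] If $\mu$ is a finite Borel measure with $\mu\{F\neq0\}>0$, then $[W(v(t))]$ is continuous on some compact set $C$ with $\mu(C)>0$.
\end{itemize}}

\noindent{\em Proof.} Let $t_n\to t$ and put $Y_n=W(v(t_n))W(v(t))^*$. Then
\[
Y_nW(u)=e^{i\sigma(v(t_n)-v(t),u)}W(u)Y_n ,
\]
and the phase tends to one. The unit ball of operators is weakly compact. Every weak cluster point of $(Y_n)$ commutes with all $W(u)$, and so is a scalar $c$ with $|c|\le1$. Along the corresponding subnet,
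\begin{equation}\label{cluster}
W(v(t_n))\to c\,W(v(t))\quad\mbox{weakly},\qquad F(t_n)\to cF(t).
\end{equation}
Thus $\limsup|F(t_n)|\le|F(t)|$. The sets $\{|F|\ge1/j\}$ are therefore closed, which proves (i).

By Lusin's theorem there is a compact $C\subset\{F\ne0\}$ of positive measure on which $|F|$ is continuous. If $t_n\to t$ within $C$, every $c$ in (\ref{cluster}) has modulus one. Unitaries which converge weakly to a unitary converge strongly. So every subnet has a further subnet along which $[W(v(t_n))]\to[W(v(t))]$. This proves (ii). \done

The set $C$ may be extremely thin. Symmetry lets us replace it by a substantial part of an orbit.

\head{Lemma 2.} {\em In the situation of Lemma 1(ii), suppose that $G_W$ is not null. There is a set of pairs $(t,t')$ of positive $\mu\times\mu$ measure such that $y=v(t)-v(t')$ has the following property:}
\begin{equation}\label{orbit}
g\mapsto[W(gy)]\ \mbox{is continuous on some compact } A\subset G \mbox{ with } m(A)>0 .
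\end{equation}

\noindent{\em Proof.} Take $C$ from Lemma 1 and any unit vector $\zeta$. By Lemma 1(i), the set
\[
B=\{(g,t,t')\in G\times C\times C:\ F_\zeta\big(gv(t)-gv(t')\big)\ne0\}
\]
is Borel. For fixed $g\in G_W$,
\[
[W(gv(t)-gv(t'))]=[U_g]\,[W(v(t))]\,[W(v(t'))]^{-1}\,[U_g]^{-1}
\]
is continuous on $C\times C$ and equals the identity on the diagonal. The section $B_g$ is thus a neighbourhood of the diagonal. It has positive $\mu\times\mu$ measure, as one sees at any point of the support of $\mu|_C$.

The Borel set $\{g:(\mu\times\mu)(B_g)>0\}$ contains $G_W$, so it has positive $m$ measure. By Fubini's theorem, $m\{g:F_\zeta(gy)\ne0\}>0$ for a set of pairs $(t,t')$ of positive measure. For each such pair apply Lemma 1(ii) to the family $g\mapsto gy$ and the measure $m$. \done

No measurable choice of the operators $U_g$ was needed here. The last lemma produces the eigenvectors characteristic of polymer quantization.

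\head{Lemma 3.} {\em Suppose that $F_\xi$ and $F_\eta$ vanish outside additive subgroups $\Lambda$ and $\Lambda'$ of $V$, respectively. Let $L$ be a linear subspace which is $\sigma$-orthogonal to $\Lambda\cap\Lambda'$. Then $L$ is isotropic and the operators $W(l)$, $l\in L$, have a common eigenvector.}\medskip

\noindent{\em Proof.} Let $\mathcal K$ be the closed span of $W(\Lambda')\eta$. The subspace $W(v)\mathcal K$ depends only on the coset $v+\Lambda'$. Distinct cosets give orthogonal subspaces, since $F_\eta$ vanishes outside $\Lambda'$. By irreducibility these subspaces span $\cH$.

Let $\xi_j$ be the nonzero components of $\xi$ in this decomposition. The positive operator $\rho=\sum_j|\xi_j\rangle\langle\xi_j|$ has trace one. If $v\in\Lambda'$, then $W(v)$ preserves each summand and $\tr(\rho W(v))=F_\xi(v)$. Otherwise $W(v)$ moves each summand to a different one, and the trace is zero. Hence $\tr(\rho W(v))$ vanishes outside $\Lambda\cap\Lambda'$. For $l\in L$ and all $v$ we get
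\[
\tr\big(W(l)^*\rho\,W(l)\,W(v)\big)=e^{i\sigma(l,v)}\tr(\rho W(v))=\tr(\rho W(v)).
\]
By the bicommutant theorem, the span of the Weyl operators is ultraweakly dense among all bounded operators. So $\rho$ commutes with $W(L)$.

An eigenspace of $\rho$ with nonzero eigenvalue has finite dimension $n\ge1$ and is invariant under $W(L)$. Taking determinants on it in (\ref{weyl}) gives $e^{in\sigma(l,l')}=1$ for all $l,l'\in L$. Rescaling $l$ shows that $\sigma(l,l')=0$. The $W(l)$ therefore commute, and they have a common eigenvector in this eigenspace. \done

\subsection{Proof of the classification}

We return to Theorem 1 and assume (a). A proper closed subgroup of a connected Lie group is null, so $G_W$ is dense in $G$. Define
\[
S=\{v\in V_1:\ t\mapsto W(tv)\ \mbox{is strongly continuous}\},\qquad N=V_0\oplus S .
\]
By (\ref{weyl}), $S$ is a linear subspace and $W$ is strongly continuous on it. It is invariant under $G_W$, hence under $G$. By (\ref{nofix}), $V/N$ has no nonzero fixed vector.

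\medskip\noindent{\em Step 1. Every $y$ with property (\ref{orbit}) belongs to $N$.}

Let $X=\mathrm{span}\{gy-y:g\in G\}$, an invariant subspace of $V_1$. It suffices to show that $X\subset S$, for then $y$ is fixed modulo $N$. We may assume $X\neq0$.

Since $G$ is connected, the tangent spaces to the orbit $Gy$ span $X$. Finitely many of them suffice, so for some $k$ the map
\[
\Phi:G^k\to X,\qquad\Phi(g_1,\dots,g_k)=\sum_{i=1}^k(g_iy-y)
\]
has surjective differential at some point. It is real analytic and $G^k$ is connected, so it is a submersion outside a null set. Preimages of Lebesgue null sets under $\Phi$ are consequently null. The compact set $\Phi(A^k)$ thus has positive Lebesgue measure in $X$. By Steinhaus's theorem, $Z=\Phi(A^k)-\Phi(A^k)$ is a neighbourhood of zero in $X$.

The map $(a,b)\mapsto[W(\Phi(a)-\Phi(b))]$ is continuous on $A^k\times A^k$, being a product of the maps $[W(a_iy)]$ and $[W(b_iy)]^{-1}$. A continuous surjection between compact Hausdorff spaces is a quotient map. Hence $[W]$ is continuous on $Z$. Being a homomorphism, it is continuous on $X$.

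It remains to control the phases. For $g\in G_W$, $x\in X$ and $t\in\R$,
\begin{equation}
U_g\,W(tx)\,U_g^*\,W(tx)^*=e^{-it^2\sigma(gx,x)/2}\,W\big(t(gx-x)\big).
\end{equation}
The left side depends only on the class $[W(tx)]$, and depends on it continuously. Hence $gx-x\in S$. By density this holds for all $g\in G$, and (\ref{nofix}) gives $X\subset S$.

\medskip\noindent{\em Step 2. For a unit vector $\xi$, the set $D=\{F_\xi\neq0\}$ meets only countably many cosets of $N$.}

Suppose not. By Lemma 1(i), applied to the identity family on $V$, some compact $K\subset D$ has uncountable image in $V/N$. An uncountable compact metric space carries a probability measure without atoms. Lift such a measure to a measure $\mu$ on $K$ by a Borel section. Every coset of $N$ then has $\mu$ measure zero, so $v-v'\notin N$ for almost every pair $(v,v')$. This contradicts Lemma 2 and Step 1.

\medskip\noindent{\em Step 3. Identification of $W$.}

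Let $\Lambda$ be the additive group generated by $D$ and $N$. By Step 2, $\Lambda/N$ is countable. For nonzero $a,b\in V/N$, the set $\{g:ga=b\}$ is either empty or a coset of the stabilizer of $a$. That stabilizer is a proper closed subgroup, so the set is null. Since $G_W$ is not null, some $g\in G_W$ avoids all these sets with $a,b\in\Lambda/N$. For this $g$,
\[
\Lambda\cap g\Lambda=N .
\]
The vector $\eta=U_g\xi$ has $F_\eta(v)=F_\xi(g^{-1}v)$, which vanishes outside $g\Lambda$.

Apply Lemma 3 to the invariant subspace $L=N^\perp\subset V_1$. It is isotropic, so $L\subset L^\perp\cap V_1=S$ and $S=S_L$. Moreover $W(L)$ has a common eigenvector $\Omega$. Because $L\subset S$, its eigenvalue is a continuous character of $L$, and so equals $e^{i\sigma(l,a)}$ for some $a\in V_1$. The vector $W(-a)\Omega$ is then fixed by $W(L)$. By (R), the restriction of $W$ to $V_1$ contains $W_L$.

The closed span of all copies of $W_L$ is invariant under $W(V_1)$. It is also invariant under $W(V_0)$, which commutes with $W(V_1)$. So it is all of $\cH$. Thus $\cH=\cH'\otimes\cH_L$, with $W(V_1)$ acting as $1\otimes W_L$. The operators $W(V_0)$ lie in the commutant and therefore act on $\cH'$, necessarily irreducibly. This proves (c). \done

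\section{Degeneracies and Infinitesimal Generators}\label{Gen}

For $n$ particles in three dimensions, $V=\R^3\otimes\R^{2n}$ and $SO(3)$ acts on the first factor. The invariant subspaces are $\R^3\otimes\ell$ with $\ell\subset\R^{2n}$, and such a subspace is isotropic exactly when $\ell$ is. After a linear canonical transformation commuting with rotations, $W_L$ describes $\dim\ell$ polymer particles and $n-\dim\ell$ Schr\"odinger particles.

For one particle the list consists of the Schr\"odinger representation and the polymer representations in which $\vec p\cos\theta+\vec q\sin\theta$ exists as an operator, with $0\le\theta<\pi$. The case studied in \cite{DK} is $\theta=0$.

We can now locate every level of finite or countable degeneracy. Assume $V_0=0$. The Hilbert space of $W_L$ is the orthogonal sum of the separable subspaces
\[
\cH_a=\{\psi:\ W(l)\psi=e^{i\sigma(l,a)}\psi\ \mbox{ for all } l\in L\},\qquad a\in V/S_L ,
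\]
and $U_g\cH_a=\cH_{ga}$.

\head{Corollary 1.} {\em In $W_L$, a closed subspace invariant under all $U_g$ either lies in $\cH_0$ or has Hilbert dimension equal to the cardinality of the continuum.}\medskip

\noindent{\em Proof.} The set of $a$ for which the subspace has nonzero projection on $\cH_a$ is invariant under $G$. If it contains some $a\neq0$, it contains an orbit with the cardinality of the continuum. Each vector of an orthonormal basis has only countably many nonzero components, so the basis has at least that cardinality. The whole space has no larger dimension. \done

This applies to the eigenspaces of any invariant Hamiltonian. For one particle and $L\ne0$, the space $\cH_0$ is one dimensional. Hence, {\em in any rotationally covariant quantization of one particle other than Schr\"odinger's, an invariant Hamiltonian has at most one level which is not uncountably degenerate, and that level is simple.} The exception does occur, for instance as the ground state $|\vec k=0\rangle$ of $\vec p^{\,2}$.

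\head{Corollary 2.} {\em In the setting of Theorem 1, let $V_0=0$ and let $G_W$ be not null. The following are equivalent:
(a) $W$ is the Schr\"odinger representation;
(b) $\cH$ is separable;
(c) $g\mapsto[U_g]$ is continuous;
(d) $\cH$ is spanned by separable subspaces invariant under all $U_g$.}\medskip

\noindent{\em Proof.} Condition (a) gives (b), and it gives (c) through the metaplectic representation. Each of (b) and (c) implies (d). By Corollary 1, (d) forces $\cH=\cH_0$, that is, $L=0$. \done

Self-adjoint generators of the symmetry give (c). An invariant Hamiltonian with a finite partition function gives (d). This settles the outcome of the multi-step procedure of \cite{DK} for particles. Whatever subspaces of Cyl$^*$ and inner products are chosen, and however many steps are taken, an irreducible result with finite rotations is some $W_L$. If it meets any of these conditions, then $L=0$. The existence of position and momentum operators is a conclusion and need not be imposed.

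Two other groups illustrate the theorem. The flow of a positive definite quadratic Hamiltonian has a generator $J$ with $\sigma(v,Jv)\neq0$ for $v\ne0$. It has no nonzero invariant isotropic subspace. Hence {\em only the Schr\"odinger quantization implements exact oscillator evolution}, even for a non-null set of times.

For the dilations $(q,p)\mapsto(e^sq,e^{-s}p)$ of one degree of freedom, there are exactly three quantizations: the Schr\"odinger, position polymer and momentum polymer representations. The volume preserving dilations of the Bianchi I model \cite{AC} act with six distinct nonzero weights. The same three choices are then available independently for each canonical pair, giving exactly $27$ quantizations.

Finally, two of the hypotheses deserve comment. Irreducibility cannot be weakened to triviality of the centre. The function $F(v)=\delta_{v,0}$ is invariant under every linear symplectic map and generates a factor representation. No nonzero direction is continuous in it, so it is not a multiple of any $W_L$.

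Nor can ``not null'' be replaced by ``dense''. Let $\Gamma=\sqrt{2\pi}\,\mathbb Z^6$, so that the operators $W(\Gamma)$ commute. There is an irreducible system in which they have a common eigenvector \cite{BMPS,CMS,YG}. It is unique, since a Weyl operator adjusts the eigenvalues and the function of the eigenvector vanishes outside $\Gamma$. If $g$ is a rotation with rational entries, $\Gamma\cap g\Gamma$ has finite index in $g\Gamma$. The eigenvector then generates a finite dimensional space under $W(g\Gamma)$, which contains a common eigenvector of $W(g\Gamma)$. Hence $W\circ g$ is equivalent to $W$. All rational rotations are implemented, although this system has no continuous direction and is not on the list.

\section{The Scalar Field}\label{Field}

Does covariance also characterize the polymer scalar field? Earlier uniqueness results use states invariant under diffeomorphisms or homeomorphisms \cite{KLB}. We use only the group $G$ of orientation preserving Euclidean motions of $\R^3$, and assume no invariant state.

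Let $M$ be the space of finite real sums $a=\sum_j\lambda_j\delta_{x_j}$, and let $\cD=C_c^\infty(\R^3,\R)$. On $V=M\oplus\cD$ put
\[
\sigma\big((a,f),(a',f')\big)=a'(f)-a(f').
\]
The holonomies and exponentiated momenta of \cite{ALS,DK} are
\[
\mathcal N(a)=W(a,0)=e^{i\sum_j\lambda_j\phi(x_j)},\qquad e^{iP_f}=W(0,f).
\]
For a real constant $c$, the polymer representation with background momentum $c$ acts on $\ell^2(M)$ by
\begin{equation}\label{polyfield}
\mathcal N(a)|b\rangle=|a+b\rangle,\qquad P_f|b\rangle=\Big(b(f)+c\int f\,d^3x\Big)|b\rangle,\qquad U_g|b\rangle=|gb\rangle .
\end{equation}
It is irreducible for the same reason as before. The usual representation has $c=0$.

Call $a\in M$ {\em mobile} if $g\mapsto[\mathcal N(ga)]$ is continuous on $G$. In (\ref{polyfield}) no nonzero $a$ is mobile, since $\langle a|ga\rangle=0$ for every nontrivial translation $g$. This property turns out to characterize these representations.

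\head{Theorem 2.} {\em Let $W$ be an irreducible Weyl system on $M\oplus\cD$ in which every Euclidean motion in $G$ is implemented and $f\mapsto e^{iP_f}$ is strongly continuous on $\cD$. Then either some nonzero $a$ is mobile, or $W$ is equivalent to (\ref{polyfield}) for some $c$. If $\cH$ is separable, every $a$ is mobile.}\medskip

\noindent{\em Proof.} We first show that an element $a\in M$ with property (\ref{orbit}) is mobile, by the subsequence argument of Kestelman, Borwein and Ditor \cite{BD}. By covariance, $[\mathcal N(ga)]$ is continuous on every left translate of $A$. Let $g_n\to g$. The right Haar measure of $Ag^{-1}\setminus Ag_n^{-1}$ tends to zero. Along a subsequence, the sum of these measures is less than the measure of $A$. Some $h$ therefore lies in $Ag^{-1}$ and in every $Ag_n^{-1}$ of the subsequence. Then $g$ and these $g_n$ all lie in $h^{-1}A$, so $[\mathcal N(g_na)]\to[\mathcal N(ga)]$ along the subsequence. As the original sequence was arbitrary, $a$ is mobile.

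If $\cH$ has a countable orthonormal basis $\eta_j$, the sets $\{g:\langle\eta_j,\mathcal N(ga)\eta_1\rangle\ne0\}$ cover $G$. They are Borel by Lemma 1(i), so one has positive measure. Lemma 1(ii) gives (\ref{orbit}). This proves the last assertion.

Now suppose that no nonzero $a$ is mobile. We claim that any matrix element $\langle\eta,\mathcal N(a)\xi\rangle$ is nonzero for only countably many $a$. Elements of $M$ with $n$ vertices are parametrized, finitely many to one, by tuples $(\lambda_j,x_j)$ with nonzero $\lambda_j$ and distinct $x_j$. This parametrization is a family. If the claim fails, then by Lemma 1(i), for some $n$ the set where the matrix element is nonzero carries a probability measure without atoms. Almost every pair of parameters gives two different elements of $M$. Lemma 2 then yields a nonzero difference with property (\ref{orbit}), a contradiction.

Fix a unit vector $\xi$. The space $\cD$ is separable and $F_\xi(a,f)$ is continuous in $f$. Applying the claim for a countable dense set of $f$, we find that $F_\xi$ vanishes outside $\Lambda_0\oplus\cD$ for some countable subgroup $\Lambda_0\subset M$. Only countably many vertices occur in $\Lambda_0$. Some translation $g$ moves this set of vertices to a disjoint set, and then $\Lambda_0\cap g\Lambda_0=0$.

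Lemma 3, applied to $\xi$, $U_g\xi$ and $L=\cD$, gives a common unit eigenvector $\Omega$ of all $e^{iP_f}$. Its eigenvalue is a continuous character of $\cD$, so it equals $e^{iT(f)}$ for a real distribution $T$. The vectors $\mathcal N(a)\Omega$ are eigenvectors with the distinct eigenvalues $T+a$. By irreducibility they form an orthonormal basis.

It remains to determine $T$. For a translation $\tau$, the vector $U_\tau\Omega$ has eigenvalue $\tau T$. Hence $b_\tau:=\tau T-T$ belongs to $M$. Since translations commute,
\begin{equation}\label{cocycle}
(\tau-1)b_{\tau'}=(\tau'-1)b_\tau .
\end{equation}
Choose $\tau,\tau'$ in linearly independent directions. Summing the coefficients of $b_\tau$ along each orbit of $\tau$ gives a finitely supported function on the set of orbits. By (\ref{cocycle}) it is invariant under $\tau'$. All orbits of $\tau'$ on that set are infinite, so the function is zero. Taking partial sums along the orbits of $\tau$ now gives $b_\tau=(\tau-1)w$ with $w\in M$.

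Since $\tau-1$ is injective on $M$, equation (\ref{cocycle}) implies $b_{\tau''}=(\tau''-1)w$ for every translation $\tau''$. The distribution $T-w$ is thus translation invariant, and so is a constant $c$. In the basis $|b\rangle=\mathcal N(b-w)\Omega$, the Weyl system takes the form (\ref{polyfield}). \done

In the presence of a vacuum, we obtain generators without any differentiability assumption on wave functions.

\head{Corollary 3.} {\em Under the hypotheses of Theorem 2, let $\cH$ be separable. Suppose that a unit vector $\Omega$ is fixed by all $U_g$ and is cyclic for the holonomies. Then $g\mapsto U_g$ is a strongly continuous representation. Thus linear and angular momentum exist as self-adjoint operators.}\medskip

\noindent{\em Proof.} Since $U_g\mathcal N(a)\Omega=\mathcal N(ga)\Omega$, the $U_g$ form a representation. Fix $\lambda$ and put $\psi_x=\mathcal N(\lambda\delta_x)\Omega$. By invariance, $\langle\psi_x,\psi_y\rangle=\kappa(|x-y|)$, and this number is real because it is symmetric in $x,y$. Mobility gives $|\kappa(r)|\to1$ as $r\to0$. For an equilateral triangle of side $r$,
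\[
0\le\|\psi_x+\psi_y+\psi_z\|^2=3+6\kappa(r).
\]
Hence $\kappa(r)\to1$, and $\psi_x$ is continuous in $x$. The holonomies are commuting unitaries, so
\[
\|\mathcal N(ga)\Omega-\mathcal N(a)\Omega\|\le\sum_j\|\mathcal N(\lambda_j\delta_{gx_j})\Omega-\mathcal N(\lambda_j\delta_{x_j})\Omega\|\longrightarrow0\qquad(g\to1).
\]
The vectors $\mathcal N(a)\Omega$ span a dense subspace, which proves strong continuity. Stone's theorem gives the generators. \done

\section{Summary and Discussion}\label{Disc}

We asked which irreducible representations of the Weyl relations admit a given continuous symmetry, when only its finite transformations are required. For finitely many degrees of freedom and a completely reducible linear action, they are classified by invariant isotropic subspaces, apart from the variables left fixed. Any other irreducible representation breaks almost every element of the group. For particles in three dimensions, one must therefore accept broken rotations, or the uncountable degeneracies of polymer type, or Schr\"odinger quantization.

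The main tool was Lemma 1. Automatic continuity of implementing operators is a familiar theme on separable Hilbert spaces, for example in Kallman's work \cite{Kallman}. Lemma 1 gives a weaker form of continuity which survives without separability. Covariance then either spreads it over an invariant subspace or forces the existence of eigenvectors.

For the scalar field, the same argument characterizes the polymer representation up to a constant background momentum. We have not classified the representations with mobile holonomies. Theorem 2 also concerns quantizations which retain the holonomies and momenta, so it does not cover the modified smeared operators on Cyl$^*$ introduced in \cite{DK}. Their question about Fock states in parametrized field theory is likewise not addressed here. It would be interesting to know whether Lemma 1 has a useful analogue for the non-abelian holonomy-flux algebra, where the question of covariant representations without an invariant cyclic vector was raised in \cite{AC}.

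\end{document}
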